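\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\Kb}{\overline{K}_0}
\begin{document}
\thispagestyle{empty}

\begin{center}
{\bf\Large Exact and Optimal Tests of the $\Delta S=\Delta Q$ Rule\\[2mm]
in Exclusive Kaon Decays at a $\Phi$-Factory}
\vskip 0.5cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine what the decays of Kaon pairs from the $\phi(1020)$ can reveal about the $\Delta S=\Delta Q$ rule, to all orders in the violating amplitudes and for any dependence of these on momenta and spins. Given CPT invariance, each exclusive channel yields both the usual complex parameter and the full wrong-sign width, including the part that does not interfere with the allowed decay. Without CPT invariance, exactly two real parameters escape all such measurements, and we obtain the best possible lower bound on the wrong-sign width in closed form. We also derive the statistical limits for rare channels such as $K_{l3\gamma}$ and $K_{l4}$. For the imaginary part of the violating amplitude, a weighted di-lepton asymmetry needs 240 times fewer Kaon pairs than the time asymmetries proposed earlier, and all other decays of the partner Kaon together add less than 10\% to the information.
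\end{abstract}
\newpage

The Kaon pairs recorded at DA$\Phi$NE have brought the semi-leptonic width of the $K_S$ to an accuracy better than one percent \cite{KLOE23}. Such measurements test the $\Delta S=\Delta Q$ rule, which the standard model violates only at second order in the weak interaction \cite{Dib}, and on which all leptonic flavor tagging rests. The analyses of $K_{l3}$ decays, both theoretical \cite{Hayakawa,Dambrosio} and experimental \cite{CPLEAR,KLOE06,KLOE18}, describe a violation by one ratio of forbidden to allowed amplitudes for each lepton charge.

Ananthanarayan \cite{Anant} proposed extending the search to $K_{l4}$ and $K_{l3\gamma}$. He assigned a ratio $r_i$ to each channel and adapted the di-lepton asymmetries that Dass and Sarma \cite{Dass} had devised for $B$ mesons. His time asymmetries are of first order in the $r_i$. They contain the real parts only through differences between channels, and the imaginary parts only with small coefficients. Xing \cite{Xing} and Lavoura and Silva \cite{Lavoura} later found, at first order, that leptonic events from $C$-odd pairs cannot fully separate a violation of the rule from one of CPT. Shi \cite{Shi} gave exact rates and asymmetries. These works also use a single amplitude ratio per channel, although a new interaction need not share the spin structure or the form factors of the standard one.

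Here we remove that assumption and allow every decay of the partner Kaon. We obtain three results which, to our knowledge, are new:

(1) an exact determination, given CPT, of $r_i$ and of the full wrong-sign width of each channel, valid even when the tagging decay violates the rule;

(2) a complete description of what is unobservable without CPT, and the resulting sharp bound on the wrong-sign width;

(3) statistical limits for a rare channel that hold for every method of analysis, together with observables that nearly attain them.

\noindent We assume throughout the Wigner--Weisskopf approximation, a pure $C$-odd initial state and decays in vacuum.

Let $K_S$ and $K_L$ be the normalized eigenstates of the effective Hamiltonian $H$, with eigenvalues $\lambda_{S,L}=m_{S,L}-i\Gamma_{S,L}/2$ and overlap $\kappa=\langle K_S|K_L\rangle$. The widths and the mass difference, including its sign, are taken as known \cite{PDG}. With $\Gamma=(\Gamma_S+\Gamma_L)/2$ and $\Gamma_L/\Gamma_S=1.75\cdot10^{-3}$,
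\begin{equation}
\begin{gathered}
x=\frac{m_L-m_S}{\Gamma}=0.946,\qquad
y=\frac{\Gamma_L-\Gamma_S}{2\Gamma}=-0.9965,\\
a=\frac{1-y^2}{1+x^2}=3.68\cdot10^{-3}.
\end{gathered}
\end{equation}
A channel $f$ is any set of final states $\Phi$, for instance a decay mode or one bin of its phase space. It defines a positive $2\times2$ matrix $W_f=\int_f d\Phi\,T^\dagger|\Phi\rangle\langle\Phi|T$, where the integral includes spins and neutrino species. We write
\begin{equation}
S_f=\langle K_S|W_f|K_S\rangle,\quad
L_f=\langle K_L|W_f|K_L\rangle,\quad
C_f=\langle K_S|W_f|K_L\rangle .
\end{equation}
For any partition of the final states, unitarity gives $\sum_fW_f=i(H-H^\dagger)$, that is \cite{Bell}
\begin{equation}\label{unit}
\sum_fS_f=\Gamma_S,\qquad \sum_fL_f=\Gamma_L,\qquad
\sum_fC_f=\Gamma(1+ix)\kappa .
\end{equation}

The pair is produced in the state $(K_SK_L-K_LK_S)/\sqrt{2(1-|\kappa|^2)}$. We square its decay amplitude and integrate over two channels. The rate for either Kaon to decay into $f$ at $t_1$ and the other into $h$ at $t_2$ is
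\begin{equation}\label{rate}
I_{fh}=\frac{e^{-\Gamma(t_1+t_2)}}{1-|\kappa|^2}
\left[S_fL_he^{y\tau}+L_fS_he^{-y\tau}
-2\re\!\left(C_fC_h^*e^{-ix\tau}\right)\right],
\end{equation}
where $\tau=\Gamma(t_1-t_2)$.

The functions $e^{\pm y\tau}$ and $e^{\pm ix\tau}$ are linearly independent. The rates therefore determine $X_{fh}=S_fL_h/(1-|\kappa|^2)$ and $Z_{fh}=C_fC_h^*/(1-|\kappa|^2)$. With $X=\sum_{f,h}X_{fh}$, eq.~(\ref{unit}) gives
\begin{equation}\label{recon}
\begin{gathered}
1-|\kappa|^2=\frac{\Gamma_S\Gamma_L}{X},\qquad
C_fC_h^*=\frac{\Gamma_S\Gamma_L}{X}Z_{fh},\\
S_f=\frac{\Gamma_S}{X}\sum_hX_{fh},\qquad
L_h=\frac{\Gamma_L}{X}\sum_fX_{fh}.
\end{gathered}
\end{equation}
Hence all $S_f$ and $L_f$ are measurable. So are all $C_f$ and, by eq.~(\ref{unit}), $\kappa$, up to one common phase. This is the relative phase of $|K_S\rangle$ and $|K_L\rangle$.

We first impose CPT invariance, so that $|K_{S,L}\rangle=p|K_0\rangle\pm q|\Kb\rangle$ with $|p|^2+|q|^2=1$ and $g=q/p$. For a channel $i$ containing an $l^+$, let $A(\Phi)=\langle\Phi|T|K_0\rangle$ be the allowed amplitude and $A'(\Phi)=\langle\Phi|T|\Kb\rangle$ the forbidden one. Define
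\begin{equation}
\Gamma_i=\int_i|A|^2,\qquad
r_i=\frac{g}{\Gamma_i}\int_iA^*A',\qquad
w_i=\frac{|g|^2}{\Gamma_i}\int_i|A'|^2 .
\end{equation}
By the Schwarz inequality $w_i\ge|r_i|^2$, with equality only when $A'/A$ is constant, as in Refs.~\cite{Anant,Dass}. The ratio $|r_i|/\sqrt{w_i}$ is the analogue of the coherence factor in charm decays \cite{Coherence}. The rule holds in channel $i$ if and only if $w_i=0$; the condition $r_i=0$ is weaker. The $K_{S,L}$ amplitudes are $p(A\pm gA')$, so
\begin{equation}\label{SLC}
\begin{gathered}
S_i=|p|^2\Gamma_i(1+w_i+2\re r_i),\qquad
L_i=|p|^2\Gamma_i(1+w_i-2\re r_i),\\
C_i=|p|^2\Gamma_i(1-w_i-2i\,\im r_i).
\end{gathered}
\end{equation}
For the conjugate channel $\tilde i$, containing an $l^-$, we define $\overline r_i$ and $\overline w_i$ by exchanging $K_0\leftrightarrow\Kb$ and $p\leftrightarrow q$. The same formulae then hold with the sign of $C$ reversed.

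Let $\nu(fh)$ be the number of events in which $f$ occurs before $h$. Integration over $t_1+t_2$ replaces $e^{-\Gamma(t_1+t_2)}dt_1dt_2$ by $e^{-|\tau|}d\tau/2\Gamma^2$. On $\tau<0$ the three exponentials in eq.~(\ref{rate}) then integrate to $1/(1+y)$, $1/(1-y)$ and $1/(1-ix)$. In terms of $u_f=(S_f-L_f)/(S_f+L_f)$ and $c_f=2C_f/(S_f+L_f)$, the exact time asymmetry of any two channels is
\begin{equation}\label{asym}
{\cal A}(fh)=\frac{\nu(fh)-\nu(hf)}{\nu(fh)+\nu(hf)}
=\frac{-y(u_f-u_h)+ax\,\im(c_fc_h^*)}{1-u_fu_h-a\,\re(c_fc_h^*)} .
\end{equation}
For two positive leptons its first-order term is
\begin{align}\label{lin}
{\cal A}(ij)&=-\frac{2}{1-a}\left[y\,\re(r_i-r_j)+ax\,\im(r_i-r_j)\right]\nonumber\\
&=2.000\,\re(r_i-r_j)-0.0070\,\im(r_i-r_j).
\end{align}
This is the like-sign asymmetry of Ref.~\cite{Anant}, whose printed coefficients $1.986$ and $0.068$ it corrects.

Eq.~(\ref{lin}) can miss a violation entirely. Consider the pair $K_{e3}$, $K_{e3\gamma}$, with a hard non-collinear photon and $m_e\to0$. With at most one derivative, the only gauge covariant $K\pi$ currents are $KD_\mu\pi-\pi\partial_\mu K$ and $D_\mu(K\pi)$. When coupled to the standard lepton current, the second drops out by the lepton equations of motion. The first has the form of the allowed vertex. Since $K_0$ and $\Kb$ are neutral and degenerate, it multiplies every allowed tree diagram by the same constant, with or without a photon. Other lepton bilinears produce a different helicity or neutrino, and contribute only to $w$. Thus $r_{e3\gamma}=r_{e3}$ at lowest chiral order, as Low's theorem \cite{Low} also suggests, and eq.~(\ref{lin}) vanishes for the pair of channels favored in Ref.~\cite{Anant}.

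We therefore need the parameters of each channel separately, and for this we must fix the phase left open by eq.~(\ref{recon}). Let $+$ and $-$ denote the inclusive channels whose leptons carry net charge $+1$ and $-1$. Each is closed under strong and electromagnetic rescattering, so $W_\pm$ may be computed with either in- or out-states. The antiunitary CPT operator $\Theta$ exchanges the two channels, which gives $\langle\Theta\psi|W_-|\Theta\chi\rangle=\langle\chi|W_+|\psi\rangle$. In the strangeness basis, $W_+$ and $W_-$ thus have equal off-diagonal elements and interchanged diagonal elements:
\begin{equation}\label{tag}
W_+-W_-=D\left(|K_0\rangle\langle K_0|-|\Kb\rangle\langle\Kb|\right).
\end{equation}
Here $D$ is the allowed minus the forbidden inclusive width, and we use only that $D>0$. Events weighted by the charge of the partner's lepton are therefore tagged exactly in strangeness, even if the tagging decay violates the rule.

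Eq.~(\ref{tag}) implies $C_+-C_-=D$. The common phase is accordingly the one that makes $C_+-C_-$ positive. Inverting eq.~(\ref{SLC}) gives our first result,
\begin{equation}\label{inv}
r_i=\frac{S_i-L_i-2i\,\im C_i}{S_i+L_i+2\re C_i},\qquad
w_i=\frac{S_i+L_i-2\re C_i}{S_i+L_i+2\re C_i}.
\end{equation}
No expansion has been made, and no form factor or final state phase is needed. For $K_{l3}$ at first order, the expression for $r_i$ reduces to the known determinations \cite{Hayakawa,Dambrosio}. The non-interfering part also has a direct signature. Eqs.~(\ref{rate}) and (\ref{SLC}), with $1-|\kappa|^2=4|pq|^2$, give
\begin{equation}
I_{ii}(t,t)=\frac{2\Gamma_i^2}{|g|^2}\left(w_i-|r_i|^2\right)e^{-2\Gamma t}.
\end{equation}
This rate vanishes identically in any description with one amplitude ratio.

We next give up CPT invariance, in both mixing and decay. A model is now any set $(H,W_f)$ obeying unitarity, with the given eigenvalues. {\it Two models give the same rates $I_{fh}$ for all channels and times if and only if}
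\begin{equation}\label{equiv}
H'=UHU^\dagger,\qquad W_f'=UW_fU^\dagger
\end{equation}
{\it for a single unitary matrix $U$.}

The condition is sufficient because $U\otimes U$ multiplies the antisymmetric state by the phase $\det U$. To see that it is necessary, recall that eq.~(\ref{recon}) made no use of CPT. After a rephasing of $|K_L'\rangle$, two models with equal rates have equal $S_f$, $L_f$, $C_f$ and $\kappa$. The linear map $K_S\to K_S'$, $K_L\to K_L'$ then preserves all scalar products and is unitary. It carries $H$ into $H'$, since the eigenvalues agree. It carries each $W_f$ into $W_f'$, since their matrix elements agree. This proves the statement for any partition of the final states, however fine.

Diagonal matrices $U$ only rephase $K_0$ and $\Kb$. What the data leave undetermined is therefore exactly the direction of $K_0$ in the two-dimensional state space, which is two real parameters however many channels are observed. For small angles and $g\simeq1$, the change $K_0\to K_0+\xi\Kb$, $\Kb\to\Kb-\xi^*K_0$ shifts every $(r_i-\overline r_i^{\,*})/2$ by $-\xi^*$. The degeneracy found in Ref.~\cite{Lavoura} is the first-order form of the real part of this rotation. We see that neither higher orders nor non-leptonic decays can remove it, and that there is no degeneracy beyond $\xi$. To fix $\xi$ one needs another reference for strangeness, such as associated production \cite{CPLEAR} or $C$-even pairs \cite{Ceven}.

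A violation of the rule can still be established without CPT. In any orthonormal basis write $W_f=(R_f+{\bf b}_f\cdot\boldsymbol\sigma)/2$; a similar representation is used for flavor tomography in Ref.~\cite{Cheng}. The trace $R_f$ is the untagged rate into $f$ at $t=0$. In the antisymmetric state $\langle\sigma_k\otimes\sigma_l\rangle=-\delta_{kl}$, so the initial double decay rate is
\begin{equation}\label{E}
E_{fh}\equiv I_{fh}(0,0)=\tfrac12\left(R_fR_h-{\bf b}_f\cdot{\bf b}_h\right)
=R_fR_h-{\rm Tr}\,W_fW_h .
\end{equation}
Both quantities follow from the coefficients of eq.~(\ref{rate}), so events at all times contribute to their measurement.

Take $f$ to contain an $l^+$ and $h$ an $l^-$, and let the unit vector ${\bf e}$ represent $K_0$. The wrong-sign width is
\[
\Omega\equiv\Gamma(\Kb\to f)+\Gamma(K_0\to h)
=\tfrac12\left[R_f+R_h-{\bf e}\cdot({\bf b}_f-{\bf b}_h)\right].
\]
It is smallest for ${\bf e}$ along ${\bf b}_f-{\bf b}_h$, as in Helstrom's problem of distinguishing two states \cite{Helstrom}. Computing the length of this vector from eq.~(\ref{E}), we obtain our second result,
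\begin{equation}\label{bound}
\Omega\ge\tfrac12\left[R_f+R_h-\sqrt{(R_f-R_h)^2+4E_{fh}-2E_{ff}-2E_{hh}}\,\right].
\end{equation}
{\it No stronger lower bound follows from the decay rates.} Indeed, by eq.~(\ref{equiv}) every direction ${\bf e}$ belongs to a model that reproduces all of them. If CPT does hold, eq.~(\ref{tag}) shows that the bound is an equality for the inclusive channels.

The right side of eq.~(\ref{bound}) vanishes precisely when $W_f$ and $W_h$ are proportional to two orthogonal projectors. For non-zero positive $2\times2$ matrices this is equivalent to ${\rm Tr}\,W_fW_h=0$. The whole of the data is thus compatible with the rule, in every channel at once, if and only if the single relation $E_{+-}=R_+R_-$ holds.

We now ask how accurately $r_i$ and $w_i$ can be measured with $N$ pairs and an ideal detector. We return to CPT invariance, take $\overline r_i=r_i^*$ and $\overline w_i=w_i$, and set $|p|^2=|q|^2=1/2$ in normalization factors. The other channels are assumed to obey the rule. We work to leading order in the width of the rare channel $i$, which allows us to neglect events with two such decays and the effect of this channel on $H$. Let $B_i=\Gamma_i/\Gamma_S$.

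Suppose the partner decays at $t_2$ into a fully specified state, with $K_S$ and $K_L$ amplitudes $s$ and $\ell$. The density of events with channel $i$ at $t_1$ is
\begin{equation}\label{dens}
\varrho=\tfrac12N\Gamma_i\left[\,|\alpha-\beta+r_i(\alpha+\beta)|^2
+(w_i-|r_i|^2)|\alpha+\beta|^2\right],
\end{equation}
where $\alpha=\ell\,e^{-i\lambda_St_1-i\lambda_Lt_2}$ and $\beta=s\,e^{-i\lambda_Lt_1-i\lambda_St_2}$. For $\tilde i$ one replaces $\beta\to-\beta$ and $r_i\to r_i^*$. The lower limits below refer to a violation with the same kinematic distribution as the allowed decay, so that the momenta within $i$ carry no further information. This includes the case of Ref.~\cite{Anant}, and any model-independent analysis must cover it. By the Cram\'er--Rao inequality, an unbiased estimator has variance at least $1/F$, where $F=\int(\partial\varrho)^2/\varrho$ is integrated over times and final states. We evaluate $F$ at $r_i=w_i=0$.

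For $\re r_i$, with $\Gamma_i$ unknown, we may vary the two together so that the coefficient of $\beta$ stays fixed. The derivative of the amplitude is then $2\alpha$, and $(\partial\varrho)^2/\varrho\le8N\Gamma_i|\alpha|^2$. Summing over both lepton charges, with $\sum|\ell|^2=\Gamma_L$, gives $F\le16NB_i$, or
\begin{equation}\label{sre}
\sigma(\re r_i)\ge\frac{1}{4\sqrt{NB_i}} .
\end{equation}
The ratio $S_i/L_i\simeq1+4\re r_i$, used by KLOE for $K_{e3}$ \cite{KLOE06}, essentially attains this limit, since it is measured with $NB_i$ decays of the $K_S$ and many more of the $K_L$.

For $\im r_i$ we start with the di-lepton events. Let $Q$ be the lepton charge in the rare decay and $Q'$ that in the partner's decay, whose semi-leptonic width is $\Gamma_0=0.676\,\Gamma_L$. Eqs.~(\ref{rate}) and (\ref{SLC}) give
\begin{align}\label{dil}
\frac{d\nu}{d\tau}=n\,e^{-|\tau|}\big[&(1+w_i)\cosh y\tau-QQ'(1-w_i)\cos x\tau\nonumber\\
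&+2\re r_i\sinh y\tau+2Q'\,\im r_i\sin x\tau\big],
\end{align}
with $n=N\Gamma_i\Gamma_0/4\Gamma^2=1.18\cdot10^{-3}NB_i$. Summing over the four charge combinations, we find
\begin{equation}\label{Fll}
F_{ll}=32n\int_0^\infty d\tau\,
\frac{e^{-\tau}\cosh y\tau\,\sin^2x\tau}{\sinh^2y\tau+\sin^2x\tau}\simeq13.3\,n .
\end{equation}
[At $\tau=0,0.5,\dots,3$ the integrand is $0.474$, $0.297$, $0.184$, $0.094$, $0.033$, $0.007$, $0.000$. Simpson's rule gives $0.417$, and the tail is below $0.003$.]

Following the method of optimal observables \cite{Optimal}, we give each event the weight
\begin{equation}\label{weight}
\frac{Q'\sin x\tau}{\cosh y\tau-QQ'\cos x\tau} .
\end{equation}
The weighted sum has mean $\frac12F_{ll}\,\im r_i$, because all other terms of eq.~(\ref{dil}) cancel between $(Q,Q')$ and $(-Q,-Q')$. Its variance at $r_i=w_i=0$ is $\frac14F_{ll}$, so it attains eq.~(\ref{Fll}). A small interval around the pole at $\tau=0$ may be omitted, at a cost proportional to its length.

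The time asymmetries retain only the sign of $\tau$. The corresponding eight event counts are $n[(1-QQ'a)/(1-y^2)\pm2Q'x\,\im r_i/(1+x^2)]$. Even when combined in the best way, they contain only
\begin{equation}
F_{\rm sign}=\frac{32n\,ax^2}{(1+x^2)(1-a^2)}=0.0556\,n\simeq\frac{F_{ll}}{240} .
\end{equation}

That the time dependence is more informative than its integral is familiar \cite{Dambrosio}. The remaining question is whether the far more numerous events with a pionic partner decay could do better still. A change in $\im r_i$ shifts the relative phase $\theta$ of $\alpha$ and $\beta$ by twice as much. Since $|\alpha-\beta|^2\ge\max(|\alpha|^2,|\beta|^2)\sin^2\theta$, we have
\begin{equation}
\frac{(\partial\varrho)^2}{\varrho}
=8N\Gamma_i\frac{|\alpha\beta|^2\sin^2\theta}{|\alpha-\beta|^2}
\le8N\Gamma_i\min(|\alpha|^2,|\beta|^2).
\end{equation}
Summed over any channel $h$, the minimum is at most $\min(L_he^{-\Gamma_St_1},S_he^{-\Gamma_St_2})$. Let $\mu$ and $M$ be the smaller and the larger of $S_h/\Gamma_S$ and $L_h/\Gamma_S$. Integrating over both times and adding the two lepton charges gives
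\begin{equation}\label{Fh}
F_h\le16NB_i\,\mu\left(2+\ln\frac M\mu\right).
\end{equation}
The right side increases with both $\mu$ and $M$, so upper limits on the widths suffice. From the measured branching ratios \cite{PDG}, the three-pion states have $\mu<10^{-6}$ and $M<6\cdot10^{-4}$. The remaining modes that are not semi-leptonic make up less than $3.5\cdot10^{-3}$ of the $K_L$ width, so for them $\mu<6.2\cdot10^{-6}$ and $M\le1$. The two classes contribute at most $1.53\cdot10^{-3}NB_i$, which is less than 10\% of $F_{ll}=1.57\cdot10^{-2}NB_i$. Our third result consists of eq.~(\ref{sre}) and
\begin{equation}\label{sim}
\sqrt{NB_i}\;\sigma(\im r_i)\
\begin{cases}
\simeq123 & \text{for the time asymmetries,}\\
\simeq8.0 & \text{for the weight (\ref{weight}),}\\
\ge7.6 & \text{for any unbiased estimator.}
\end{cases}
\end{equation}
For $N=10^{10}$ and $K_{e3\gamma}$, with $B_i=6.7\cdot10^{-6}$, the error on $\im r_i$ falls from $0.48$ to $0.031$, and that on $\re r_i$ is $10^{-3}$. For $K_{e4}$, with $B_i=9\cdot10^{-8}$, one can reach $8\cdot10^{-3}$ on $\re r_i$, but no unbiased estimator reaches below $0.25$ on $\im r_i$.

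A non-interfering violation, with $r_i=0$ and $w_i=w$, follows a different law: {\it the smallest detectable $w$ scales as $N^{-2/3}$.} By eq.~(\ref{dil}), the like-sign events with $|\tau|<\sqrt w$ contain, for small $w$, a signal $8nw^{3/2}$ above a background $\frac23(x^2+y^2)nw^{3/2}$. Counting them detects the violation once $nw^{3/2}$ is large, provided this interval of $\tau$ is resolved.

For the converse, compare eq.~(\ref{dens}) at $w=0$ with the same expression at $w>0$ and $\Gamma_i\to\Gamma_i/(1+w)$. Omitting the common factor $N\Gamma_i/2$, the two densities satisfy
\[
|\varrho_w-\varrho_0|\le4w|\alpha\beta|,\qquad
\varrho_0\ge(|\alpha|-|\beta|)^2\ge|\alpha\beta|z^2,
\]
where $z=\ln|\alpha/\beta|=\ln|\ell/s|+y\tau$. It follows that
\[
(\sqrt{\varrho_w}-\sqrt{\varrho_0})^2\le|\alpha\beta|\min(4w,16w^2/z^2).
\]
The minimum has integral $32w^{3/2}$ over $z$. Restoring the normalization and summing over both charges and all partner decays, we get
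\begin{equation}
d^2\equiv\int(\sqrt{\varrho_w}-\sqrt{\varrho_0})^2
\le\frac{16N\Gamma_i}{|y|\Gamma^2}\,w^{3/2}\sum_h\sqrt{S_hL_h}
<210\,n\,w^{3/2}.
\end{equation}
Here we used the Schwarz inequality within each of the three classes of partner decays considered above. The probabilities that two Poisson processes assign to any outcome differ by at most $\sqrt{1-e^{-d^2}}\le d$. No test can therefore distinguish the two cases when $nw^{3/2}\to0$.

Finally, eq.~(\ref{SLC}) can be applied to published widths. Let $V_S$, $V_L$ and $V_+$ be the values of $|V_{us}|f_+(0)$ extracted from the $K_{e3}$ decays of $K_S$, $K_L$ and $K^+$ on the assumption that the rule holds. The charged decay has no $\Delta S=-\Delta Q$ amplitude. If CPT holds and the allowed amplitudes are standard, then, with $|g|\simeq1$,
\begin{equation}
V_{S,L}^2/V_+^2=1+w_{e3}\pm2\re r_{e3}.
\end{equation}
Ref.~\cite{Seng} gives $V_L=0.21617(46)$ and $V_+=0.21714(91)$. With the same theoretical input, the branching ratio $BR(K_S\to\pi e\nu)=7.153(58)\cdot10^{-4}$ \cite{KLOE23} gives $V_S=0.21702(88)$. Neglecting the small correlations, and assuming equal acceptance for allowed and forbidden decays, we obtain
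\begin{equation}
\re r_{e3}=(2.0\pm2.3)\cdot10^{-3},\qquad w_{e3}=(-5.0\pm9.5)\cdot10^{-3}.
\end{equation}
The first number updates that of Ref.~\cite{KLOE06}, whose error was $3.6\cdot10^{-3}$; the gain is due to the newer data. The second gives $w_{e3}<0.013$ at 90\% probability, for a flat prior on $w_{e3}\ge0$. The usual tests \cite{CPLEAR,KLOE06} restrict only $|r_{e3}|^2$ to the level of $10^{-4}$, and should not be read as limiting the wrong-sign width to that level.

To conclude, a $\Phi$-Factory can test the $\Delta S=\Delta Q$ rule in each exclusive channel without any assumption on the form of the violating interaction. With CPT invariance, eq.~(\ref{inv}) gives both the interfering amplitude and the full wrong-sign width. Without it, the only ambiguity is the rotation (\ref{equiv}), and eq.~(\ref{bound}) is the strongest lower bound that the decay rates can supply. For rare channels, the comparison of $K_S$ and $K_L$ widths and the weighted di-lepton asymmetry use nearly all the information on a constant $r_i$. These sensitivities are for an ideal detector; finite time resolution and backgrounds will reduce them, most of all for $w_i$.

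\end{document}
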